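\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\D}{\mathbb D}
\newcommand{\T}{\mathbb T}
\newcommand{\cD}{\mathcal D}
\newcommand{\cH}{\mathcal H}
\newcommand{\cS}{\mathcal S}
\newcommand{\cA}{\mathcal A}
\newcommand{\cE}{\mathcal E}
\newcommand{\fm}{\mathfrak m}
\newcommand{\Mult}{\operatorname{Mult}}
\newcommand{\dist}{\operatorname{dist}}
\renewcommand{\Re}{\operatorname{Re}}

\begin{document}
\title[The index theorem for arbitrary submodules]{The index theorem for arbitrary submodules of Dirichlet-type spaces on the unit bidisc}
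\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The known index theorem for submodules of the Dirichlet-type spaces $\cD(\mu_1,\mu_2)$ on the bidisc requires the submodule to contain a multiplier. We remove this requirement.

Let $U_j$ be the open set on which $\mu_j$ is locally comparable to arc length, and let $\omega$ denote harmonic measure. We prove that if
\[
\omega(\lambda_1,U_1)+\omega(\lambda_2,U_2)>1,
\]
then every submodule $\cS$ that does not vanish at $\lambda$ is Fredholm of index one at $\lambda$, and $(z_1-\lambda_1)\cS+(z_2-\lambda_2)\cS$ has codimension one in $\cS$. For piecewise regular measures the inequality is also necessary. Where it fails, wandering subspaces of every dimension occur.

The proof rests on a second result. Although the Dirichlet space of the bidisc has no equivalent complete Pick norm, each of its elements is a quotient of two multipliers with a cyclic denominator. Its submodules therefore correspond bijectively to the weak$^*$ closed ideals of its multiplier algebra.
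\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{The index theorem for submodules of $\cD(\mu_1,\mu_2)$:}
By Beurling's theorem \cite{Beu}, every nonzero shift invariant subspace $\cS$ of the Hardy space $H^2$ of the unit disc $\D$ satisfies $\dim\cS/z\cS=1$. Richter and Shields \cite{RSh} proved the same for the Dirichlet space. Richter and Sundberg \cite{RS92} extended it to the spaces $\cD(\mu)$ of \cite{R91}, in which every invariant subspace is generated by a multiplier. Here $\mu$ is a finite nonnegative Borel measure on the unit circle $\T$, and $\cD(\mu)$ is normed by
\[
\|u\|_{\cD(\mu)}^2=\|u\|_{H^2}^2+D_\mu(u),\qquad D_\mu(u)=\int_\D|u'|^2P_\mu\,dA,
\]
where $P_\mu$ is the Poisson integral of $\mu$ and $dA$ is normalized area measure. In the Bergman space, on the other hand, $\cS/z\cS$ can have any dimension \cite{ABFP}. For a large class of contractive shifts, Aleman, Richter and Sundberg \cite{ARS} showed that the two kinds of behaviour are separated by the existence of nontangential limits on a set of positive measure.

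In two variables the multipliers that drive such proofs may be missing: Rudin \cite{Ru69} found a nonzero submodule of $H^2(\D^2)$ without nonzero bounded functions. The index theorem of Gleason, Richter and Sundberg \cite{GRS} accordingly assumes that the submodule contains a multiplier. For $H^2(\D^2)$ some assumption is needed, as one sees by lifting invariant subspaces of the Bergman space from the diagonal.

Let $m$ be normalized arc length on $\T$. The space $\cD(\mu_1,\mu_2)$ of Bera, Chavan and Ghara \cite{BCG} consists of the holomorphic functions $f$ on $\D^2$ for which
\begin{align*}
\|f\|^2=\|f\|^2_{H^2(\D^2)}&+\lim_{r\to1}\int_\T D_{\mu_1}(f(\cdot,r\zeta))\,dm(\zeta)\\
&+\lim_{r\to1}\int_\T D_{\mu_2}(f(r\zeta,\cdot))\,dm(\zeta)
\end{align*}
is finite. A \emph{submodule} is a closed subspace $\cS$ invariant under $M_z=(M_{z_1},M_{z_2})$. We write $Z(\cS)$ for its set of common zeros in $\D^2$, and $[f]$ for the submodule generated by $f$. For $\lambda\in\D^2$, the Koszul complex of $(M_z-\lambda)|_\cS$ is
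\begin{equation}\label{koszul}
0\longrightarrow\cS\longrightarrow\cS\oplus\cS\longrightarrow\cS\longrightarrow0,
\end{equation}
with maps $f\mapsto((z_2-\lambda_2)f,-(z_1-\lambda_1)f)$ and $(f_1,f_2)\mapsto\sum_j(z_j-\lambda_j)f_j$. The range of the second map is denoted by $\fm_\lambda\cS$. The pair is Fredholm if the cohomology of \eqref{koszul} is finite dimensional, and its index is then the Euler characteristic. The points at which it is not Fredholm form the essential spectrum $\sigma_e(M_z|_\cS)$.

\begin{definition}
We say that \emph{the index theorem holds at} $\lambda\in\D^2$ if, for every submodule $\cS$ with $\lambda\notin Z(\cS)$, the complex \eqref{koszul} is exact except at the last place and $\dim\cS/\fm_\lambda\cS=1$.
\end{definition}

Bera and Ghara \cite{BG} recently solved Gleason's problem for $\cD(\mu_1,\mu_2)$ and its multiplier algebra. They deduced that $(M_z-\lambda)|_\cS$ is Fredholm of index one, with $\dim\cS/\fm_\lambda\cS=1$, provided that $\cS$ is invariant under all multipliers and contains a multiplier not vanishing at $\lambda$ \cite[Theorem 1.7]{BG}. They also showed that $\dim\cS\ominus\fm_0\cS=1$ for nonzero left-inverse commuting submodules. This leaves the following problem about all submodules.

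\begin{question}\label{question}
For which $\mu_1,\mu_2$, and at which points of $\D^2$, does the index theorem hold in $\cD(\mu_1,\mu_2)$?
\end{question}

The answer turns out to depend on the point. Let $\omega(a,E)$ be the harmonic measure of $E\subseteq\T$ at $a\in\D$. Let $U_\mu$ be the open set of points of $\T$ that have a neighbourhood on which $cm\leqslant\mu\leqslant c^{-1}m$ for some $c>0$.

\begin{theorem}\label{thm:index}
Let $\mu_1,\mu_2$ be finite nonnegative Borel measures on $\T$. The index theorem holds in $\cD(\mu_1,\mu_2)$ at every point of
\[
\mathcal R=\{\lambda\in\D^2:\ \omega(\lambda_1,U_{\mu_1})+\omega(\lambda_2,U_{\mu_2})>1\}.
\]
Consequently, every nonzero submodule $\cS$ satisfies $\sigma_e(M_z|_\cS)\cap\mathcal R\subseteq Z(\cS)$, and the Fredholm index equals $1$ throughout $\mathcal R\setminus\sigma_e(M_z|_\cS)$.
\end{theorem}

The theorem applies to submodules that contain no nonzero multiplier at all (see Proposition \ref{prop:rudin}). Our next result goes in the opposite direction.

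\begin{theorem}\label{thm:fail}
For $j=1,2$, let $E_j$ be a finite, possibly empty, union of arcs that carries the absolutely continuous part of $\mu_j$. Suppose that
\[
\omega(\lambda_1,E_1)+\omega(\lambda_2,E_2)\leqslant1.
\]
Then for each $n\in\{1,2,\dots,\infty\}$ there is a submodule $\cS$ of $\cD(\mu_1,\mu_2)$ with $\lambda\notin Z(\cS)$ and $\dim\cS\ominus\fm_\lambda\cS=n$.
\end{theorem}

Call $\mu$ \emph{piecewise regular} if $U_\mu$ carries its absolutely continuous part and differs from a finite union of arcs by a null set. Every singular measure is piecewise regular. So is $w\,dm+d\mu_s$ whenever $w$ is continuous, $\{w>0\}$ is a finite union of arcs up to a null set, and $\mu_s$ is supported on a closed null set. For this class the two theorems answer Question \ref{question} completely.

\begin{corollary}\label{cor:exact}
Let $\mu_1,\mu_2$ be piecewise regular. The index theorem holds at $\lambda$ if and only if $\omega(\lambda_1,U_{\mu_1})+\omega(\lambda_2,U_{\mu_2})>1$. In particular:
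\begin{enumerate}
\item[\rm(i)] it holds at the origin if and only if $m(U_{\mu_1})+m(U_{\mu_2})>1$;
\item[\rm(ii)] it holds on all of $\D^2$ if and only if one of the sets $U_{\mu_j}$ has full measure and the other is nonempty.
\end{enumerate}
\end{corollary}

For example, if both measures are arc length on the upper semicircle, the index theorem holds exactly where
\[
\operatorname{Im}\frac{(1+\lambda_1)(1+\lambda_2)}{(1-\lambda_1)(1-\lambda_2)}>0.
\]

Regions of the form $\mathcal R$ are familiar from boundary cross theorems for separately holomorphic functions \cite{Gon}, and our proof borrows Carleman's quenching function from that subject (see \cite{Aiz}). Theorem \ref{thm:fail} uses the approximation scheme of S.~Brown \cite{Br} and of \cite{ABFP}. Since $M_z$ need not be contractive here, we obtain the required approximate factorizations from an extremal problem.

\subsection{Factorization in the Dirichlet space of the bidisc:}
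The space $\cD(\D^2)=\cD(m,m)$ has norm $\|f\|^2=\sum_{k,\ell}(1+k+\ell)|\hat f(k,\ell)|^2$. Theorem \ref{thm:index} is proved by localizing to this space and using the following result.

\begin{theorem}\label{thm:factor}
For every nonzero $F\in\cD(\D^2)\otimes\ell^2$ there is $h\in\cD(\D^2)$, with $\Re h>0$ and $\|h\|\leqslant5\|F\|$, such that $F/h$ is a multiplier from $\cD(\D^2)$ to $\cD(\D^2)\otimes\ell^2$ of norm at most $10$.
\end{theorem}

Thus Rudin's phenomenon does not occur in $\cD(\D^2)$. More precisely:

\begin{corollary}\label{cor:dirichlet}
\begin{enumerate}
\item[\rm(i)] Every $f\in\cD(\D^2)$ equals $\varphi/\psi$, where $\varphi,\psi$ are multipliers, $\psi$ is cyclic and $[f]=[\varphi]$.
\item[\rm(ii)] The map $\cS\mapsto\cS\cap\Mult(\cD(\D^2))$ is a bijection from the submodules of $\cD(\D^2)$ onto the weak$^*$ closed ideals of $\Mult(\cD(\D^2))$. Its inverse is closure in $\cD(\D^2)$.
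\item[\rm(iii)] An algebra of operators on $\cD(\D^2)$ that contains $I,M_{z_1},M_{z_2}$ and has no nontrivial invariant subspace is dense in the weak operator topology.
\end{enumerate}
\end{corollary}

For complete Pick spaces such statements are due to Aleman, Hartz, McCarthy and Richter \cite{AHMR17,AHMR18}, Jury and Martin \cite{JM}, Davidson, Ramsey and Shalit \cite{DRS}, and Cheng, Guo and Wang \cite{CGW}. That theory does not apply, because $\cD(\D^2)$ has no equivalent complete Pick norm (Proposition \ref{prop:notpick}). We use instead that its kernel has positive real part. This is visible in an integral formula recorded by Beslikas and Torkinejad Ziarati \cite{BT}. Potential theory for kernels with positive real part was developed on the ball by Chalmoukis and Hartz \cite{CH}. We combine arguments of that type with Rubio de Francia's iteration \cite{RdF}.

Section \ref{sec:prelim} collects the facts about multipliers that we need. Theorem \ref{thm:factor} and Corollary \ref{cor:dirichlet} are proved in Section \ref{sec:factor}, and Theorem \ref{thm:index} in Section \ref{sec:index}. Section \ref{sec:fail} contains the proof of Theorem \ref{thm:fail} and a discussion of the measures that our results leave undecided.

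\section{Difference quotients and multipliers of $\cD(\mu_1,\mu_2)$}\label{sec:prelim}

Put $\cH=\cD(\mu_1,\mu_2)$. We write $\|\cdot\|_M$ for the multiplier norm on the space under discussion, and we regard a function of $z_j$ also as a function on $\D^2$. For a function $u$ of one variable let $\Delta_au=(u-u(a))/(z-a)$, where $u(a)$ is the radial limit if $|a|=1$. The operator $\Delta_a^j$ is $\Delta_a$ acting in the variable $z_j$. The following facts are known.

\begin{enumerate}
\item[(F1)] For $u\in\cD(\mu)$ we have \cite{RS91}
\[
D_\mu(u)=\int_\T\|\Delta_\zeta u\|_{H^2}^2\,d\mu(\zeta),\qquad D_\mu(z^nu)=D_\mu(u)+n\int_\T|u|^2\,d\mu .
\]
The dilations $u_r(z)=u(rz)$ satisfy $\|\Delta_\zeta u_r\|_{H^2}\leqslant\|\Delta_\zeta u\|_{H^2}$ \cite{Sar}.
\item[(F2)] The polynomials are dense in $\cH$, and each $M_{z_j}$ is a $2$-isometry \cite{BCG}. Hence $\|z_j^n\|_M=O(\sqrt n)$.
\item[(F3)] $\cH=(\cD(\mu_1)\otimes H^2)\cap(H^2\otimes\cD(\mu_2))$, with equivalent norms \cite[Lemma 4.2]{BG}. So if $T_j$ is bounded on $H^2$ and from $\cD(\mu_j)$ to $\cD(\mu_j')$, then $T_1\otimes T_2$ is bounded from $\cH$ to $\cD(\mu_1',\mu_2')$.
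\item[(F4)] $\|f(a,\cdot)\|_{\cD(\mu_2)}\leqslant(1-|a|^2)^{-1/2}\|f\|$ for $f\in\cH$, and symmetrically. Also, $\Mult(\cD(\mu_j))$ embeds contractively in $\Mult(\cH)$ \cite[Lemmas 2.1 and 2.5]{BG}.
\end{enumerate}
Applying (F4) to $\varphi v$, where $v=v(z_2)$, shows that the first inequality in (F4) also holds for multiplier norms. By (F1), the backward shift $\Delta_0$ increases neither $\|\cdot\|_{H^2}$ nor $D_\mu$. Since $\Delta_a=\Delta_0(I-a\Delta_0)^{-1}$, it follows that
\begin{equation}\label{delta}
\|\Delta_a\|_{\cD(\mu)\to\cD(\mu)}\leqslant\frac1{1-|a|},\qquad\|\Delta_a^j\|_{\cH\to\cH}\leqslant\frac1{1-|a|}\qquad(a\in\D).
\end{equation}

Let $\cA$ be the algebra of locally uniform limits of sequences of polynomials that are bounded in $\Mult(\cH)$. If $p_n\to\varphi$ in this way, then $p_nf\to\varphi f$ weakly for each $f\in\cH$. Hence the elements of $\cA$ are multipliers and leave every submodule invariant.

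\begin{lemma}\label{lem:onevar}
Let $f\in\cH$. There is $\tilde f\in[f]$, with the same zeros as $f$, such that
\begin{equation}\label{damped}
\|\tilde f\,v(z_j)\|\leqslant C\|v\|_{\cD(\mu_j)},\qquad v\in\cD(\mu_j),\ j=1,2.
\end{equation}
\end{lemma}

\begin{proof}
We first check that $\Mult(\cD(\mu_j))\subseteq\cA$. Let $\varphi$ be a multiplier of $\cD(\mu_j)$ and let $u$ be a polynomial. From (F1) and the identity $\Delta_\zeta(\varphi u)=\varphi\Delta_\zeta u+u(\zeta)\Delta_\zeta\varphi$ we get
\[
\int_\T|u(\zeta)|^2\|\Delta_\zeta\varphi_r\|_{H^2}^2\,d\mu_j\leqslant\int_\T|u(\zeta)|^2\|\Delta_\zeta\varphi\|_{H^2}^2\,d\mu_j\leqslant4\|\varphi\|_M^2\|u\|^2 .
\]
The same identity for $\varphi_r$ now gives $\sup_r\|\varphi_r\|_M<\infty$. By (F2), each $\varphi_r$ is a limit of polynomials in multiplier norm. So $\varphi\in\cA$ by (F4).

The kernel $s$ of $\cD(\mu_1)$ is a complete Pick kernel normalized at $0$ \cite{Shi}. That is, $s(z,w)=(1-\langle\beta(z),\beta(w)\rangle)^{-1}$ for a holomorphic map $\beta$ of $\D$ into the unit ball of $\ell^2$. In particular, the Szeg\H o kernel divided by $s$ is positive definite. We use \cite[Theorem 1.1]{AHMR18}: if $k/s$ is positive definite and $F$ belongs to a vector-valued space $\cH_k\otimes\ell^2$, then there is a contractive multiplier $\psi$ of $\cH_s$, with $\psi(0)=0$, such that $(1-\psi)F$ multiplies $\cH_s$ into $\cH_k\otimes\ell^2$. For $v=v(z_1)$,
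\[
\|vf\|^2=\|vf\|^2_{\cD(\mu_1)\otimes H^2}+\|v\,\partial_2f\|^2_{H^2\otimes L^2(P_{\mu_2}dA)} .
\]
Apply the theorem to $f$ with $k=s$, and to $\partial_2f$ with the Szeg\H o kernel. The product of the two factors $1-\psi$ is a zero-free multiplier $\psi_1$ of $\cD(\mu_1)$ with $\|\psi_1fv\|\leqslant C\|v\|_{\cD(\mu_1)}$. Construct $\psi_2(z_2)$ symmetrically, and take $\tilde f=\psi_1\psi_2f$.
\end{proof}

The next lemma is a perturbed form of the argument in \cite{GRS} and \cite{BG}, where $\varphi$ is assumed to lie in $\cS$.

\begin{lemma}\label{lem:criterion}
Let $\cS$ be a submodule and $\lambda\in\D^2$. Suppose that there are $\varphi\in\cA$ and $c<|\varphi(\lambda)|$ such that $\dist(\varphi g,\cS)\leqslant c\|g\|$ for all $g\in\cH$. Then \eqref{koszul} is exact except at the last place, and $\dim\cS/\fm_\lambda\cS=1$.
\end{lemma}

\begin{proof}
We have $\varphi-\varphi(\lambda)=\sum_j(z_j-\lambda_j)\varphi_j$, where $\varphi_1=\Delta^1_{\lambda_1}\varphi$ and $\varphi_2=\Delta_{\lambda_2}\varphi(\lambda_1,\cdot)$. The maps $\varphi\mapsto\varphi_j$ are bounded on $\Mult(\cH)$. This follows from (F4), \eqref{delta} and the identity
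\[
(\Delta^1_a\varphi)g=\Delta^1_a(\varphi g)-\varphi(a,z_2)\Delta_a^1g,
\]
together with its analogue in $z_2$. These maps preserve polynomials and locally uniform convergence, so $\varphi_j\in\cA$.

The operator induced by $\varphi$ on $\cH/\cS$ has norm at most $c$, so $\varphi-\varphi(\lambda)$ is invertible there. Hence $\sum_j(z_j-\lambda_j)X_j=I$ on $\cH/\cS$, for operators $X_j$ that commute with $z_1$ and $z_2$. The Koszul complex of $\cH/\cS$ at $\lambda$ is therefore exact \cite[Lemma 1.1]{Tay}. By the long exact cohomology sequence, $\cS$ and $\cH$ have isomorphic cohomology at $\lambda$. The cohomology of $\cH$ is $0,0,\mathbb C$ \cite[proof of Theorem 3.2]{BG}.
\end{proof}

\section{Factorization in $\cD(\D^2)$}\label{sec:factor}

Write $\cD=\cD(\D^2)$, and let $|\cdot|$ denote the norm of $\ell^2$. By the beta integral, the reproducing kernel of $\cD$ is
\[
K(z,w)=\sum_{k,\ell\geqslant0}\frac{(z_1\bar w_1)^k(z_2\bar w_2)^\ell}{1+k+\ell}=\int_0^1\frac{dt}{1-tz_1\bar w_1-(1-t)z_2\bar w_2}.
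\]
Hence $\Re K>1/2$, and $K(z,\cdot)$ is bounded for each $z$. Let $R=z_1\partial_1+z_2\partial_2$. Let $V$ be the image of the measure $2r\,dr\,dm(\zeta_1)\,dm(\zeta_2)$ under $(r,\zeta)\mapsto r\zeta$, where $0<r<1$. The monomials are orthogonal in $L^2(V)$, and one of degree $n$ has squared norm $1/(n+1)$. Thus, for holomorphic $F$,
\begin{equation}\label{norm}
\|F\|^2=\int|F+RF|^2\,dV\geqslant\int|RF|^2\,dV.
\end{equation}
Rotations of the variables are unitary on $\cD$. So the Fej\'er means of a multiplier $\varphi$ have multiplier norm at most $\|\varphi\|_M$, and $\cA=\Mult(\cD)$ in this case.

\begin{lemma}\label{lem:hardy}
Let $\nu\neq0$ be a finite positive measure on $\D^2$, and put $u(z)=\int\Re K(z,w)\,d\nu(w)$. Then $\int|F|^2u^{-1}\,d\nu\leqslant2\|F\|^2$ for all $F\in\cD\otimes\ell^2$.
\end{lemma}

\begin{proof}
It suffices to treat scalar $F$ and to integrate over a compact set. Let $\rho$ be the restriction of $u^{-1}\nu$ to this set, so that $\int\Re K(z,w)u(w)\,d\rho(w)\leqslant u(z)$. Let $g\in L^2(\rho)$. Since $\overline K$ is positive definite and $\Re K$ is positive and symmetric,
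\begin{align*}
\Big\|\int K(\cdot,w)g(w)\,d\rho(w)\Big\|^2
&\leqslant2\iint\Re K(z,w)\,|g(z)||g(w)|\,d\rho\,d\rho\\
&\leqslant2\iint\Re K(z,w)\,|g(z)|^2\frac{u(w)}{u(z)}\,d\rho\,d\rho\leqslant2\|g\|^2_{L^2(\rho)} .
\end{align*}
The operator just estimated is the adjoint of the restriction map $\cD\to L^2(\rho)$.
\end{proof}

For $F\in\cD\otimes\ell^2$ and a positive pluriharmonic function $u$, write $F\prec u$ if
\[
|F(z)|\leqslant u(z)\quad\text{and}\quad\int\Re K(z,w)\frac{|RF(w)|^2}{u(w)}\,dV(w)\leqslant u(z)\qquad(z\in\D^2).
\]
This relation persists when $u$ is increased. It is also additive: if $F_n\prec u_n$, and $F=\sum F_n$ and $u=\sum u_n$ converge, then $F\prec u$. Indeed, $|RF|^2/u\leqslant\sum|RF_n|^2/u_n$ by the Cauchy--Schwarz inequality. Finally, if $F\prec u$, then $\nu=u^{-1}|RF|^2V$ is finite because $\Re K>1/2$, and Lemma \ref{lem:hardy} gives
\begin{equation}\label{carleson}
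\int|g|^2\frac{|RF|^2}{u^2}\,dV\leqslant2\|g\|^2,\qquad g\in\cD.
\end{equation}

\begin{lemma}\label{lem:dominate}
For every nonzero $F\in\cD\otimes\ell^2$ there is $G\in\cD$ with $\Re G>0$, $F\prec\Re G$ and $\|G\|\leqslant\frac52\|F\|$.
\end{lemma}

\begin{proof}
Let $A\subset\D^2$ be finite. Among the functions $G=\sum_{a\in A}c_aK(\cdot,a)$ with $c_a\geqslant0$, minimize $\|G\|^2-2\sum c_a|F(a)|$. The minimum exists because $\|G\|\geqslant G(0)=\sum c_a$. Increasing a single $c_a$ shows that the minimizer satisfies $\Re G\geqslant|F|$ on $A$. Scaling $G$ shows that $\|G\|^2=\sum c_a|F(a)|$. Also $\sum c_a\Re G(a)=\|G\|^2$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:hardy} with $\nu=\sum c_a\delta_a$, we get $\|G\|^2\leqslant\sqrt2\,\|F\|\|G\|$.

Let $A$ increase to a dense set and pass to a weak limit. This gives $G'\in\cD$ with $\Re G'\geqslant|F|$ on $\D^2$ and $\|G'\|\leqslant\sqrt2\,\|F\|$. By the minimum principle, $\Re G'>0$. If $RF=0$ almost everywhere with respect to $V$, we take $G=G'$.

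Otherwise let $\nu_r$ be the restriction of $|RF|^2V$ to $r\D^2$, where $r<1$ is so large that $\nu_r\neq0$. On the cone $\{G\in\cD:\Re G>0\}$, minimize
\[
\|G\|^2-2\int\log\Re G\,d\nu_r .
\]
Since $\Re G\leqslant C_r\|G\|$ on $r\D^2$, a minimizing sequence is bounded. A subsequence converges weakly, and hence locally uniformly. The real part of the limit is not identically zero, for otherwise the functional would tend to $+\infty$. So it is positive, and the limit is a minimizer $G_r$.

Scaling gives $\|G_r\|^2=\nu_r(\D^2)\leqslant\|F\|^2$, by \eqref{norm}. The function $G_r+tK(\cdot,z)$ lies in the cone for $t\geqslant0$. Differentiating at $t=0$ gives
\[
\int\frac{\Re K(z,w)}{\Re G_r(w)}\,d\nu_r(w)\leqslant\Re G_r(z).
\]
This inequality remains true with $G'+G_r$ in place of $G_r$. Let $G$ be a weak limit point of $G'+G_r$ as $r\to1$. Then $\Re G\geqslant\Re G'$, and $F\prec\Re G$ by Fatou's lemma. Moreover, $\|G\|\leqslant(1+\sqrt2)\|F\|$.
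\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:factor}]
By Lemma \ref{lem:dominate} we can choose successively $h_0,h_1,\dots\in\cD$, with positive real parts, such that
\[
F\prec\Re h_0,\quad\|h_0\|\leqslant\tfrac52\|F\|,\qquad h_n\prec5\Re h_{n+1},\quad\|h_{n+1}\|\leqslant\tfrac12\|h_n\|.
\]
Put $h=\sum h_n$ and $u=\Re h$. Then $\|h\|\leqslant5\|F\|$ and $F\prec u$. By additivity, $h\prec5u$. The function $\Phi=F/h$ satisfies $|\Phi|\leqslant1$ and $|R\Phi|\leqslant(|RF|+|Rh|)/u$. For $g\in\cD$, \eqref{norm} and \eqref{carleson} now give
\[
\|\Phi g\|=\|\Phi(g+Rg)+gR\Phi\|_{L^2(V)}\leqslant(1+\sqrt2+5\sqrt2)\|g\|\leqslant10\|g\|.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:dirichlet}]
(i) Theorem \ref{thm:factor}, applied to $(1,f)$, shows that $\psi=1/h$ and $\varphi=f/h$ are multipliers. Choose polynomials $p_n\to h$ in $\cD$. Then $\psi p_n\to1$ and $\varphi p_n\to f$, so $\psi$ is cyclic and $f\in[\varphi]$. Also $\varphi=\psi f\in[f]$.

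(ii) We follow the argument for complete Pick spaces (cf.\ \cite{DRS}). For a submodule $\cS$, the set $\cS\cap\Mult(\cD)$ is a weak$^*$ closed ideal, and it is dense in $\cS$ by (i). Conversely, let $\mathcal I$ be a weak$^*$ closed ideal with closure $\cS$ in $\cD$, and let $\varphi\in\cS\cap\Mult(\cD)$. Consider a weak$^*$ continuous functional that annihilates $\mathcal I$. It has the form $\chi\mapsto\langle\chi F,F'\rangle$ with $F,F'\in\cD\otimes\ell^2$. Write $F=\Phi h$, where $\Phi$ and $1/h$ are multipliers. The functional then equals $\langle\chi h,g\rangle$, with $g=M_\Phi^*F'$. Since $\mathcal Ih\supseteq\mathcal I$, we have $g\perp\cS$. As $\varphi h\in\cS$, the functional annihilates $\varphi$. Hence $\varphi\in\mathcal I$.

(iii) We may assume that the algebra is weakly closed, so that it contains all multipliers. Let $\{(x,T_1x,\dots,T_nx):x\in X\}$ be a nonzero closed subspace that is invariant under its diagonal action. By Arveson's lemma \cite[Lemma 8.8]{RR}, it suffices to show that each $T_i$ is a scalar. For $x,y\in X$, Theorem \ref{thm:factor} provides a zero-free $\psi$ such that $\psi x$ and $\psi y$ are multipliers. Then $\psi x\,T_iy=T_i(\psi xy)=\psi y\,T_ix$. Fix $x$ and $\lambda$ with $x(\lambda)\neq0$, and put $c=(T_ix)(\lambda)/x(\lambda)$. Every function in the range of $T_i-c$ vanishes at $\lambda$. The closure of this range is a proper invariant subspace, so $T_i=c$.
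\end{proof}

The following observation adapts the classical proof that no holomorphic map from the bidisc to a ball is proper (see \cite[Chapter 15]{Ru80}).

\begin{proposition}\label{prop:notpick}
No equivalent Hilbert norm on $\cD$ has a complete Pick kernel.
\end{proposition}

\begin{proof}
If $k$ were such a kernel, then
\[
\beta(z,w)=1-\frac{k(z,0)k(0,w)}{k(z,w)k(0,0)}
\]
would be positive definite, with $\beta(z,z)<1$. As $z\to\partial\D^2$ we have $k(z,z)\asymp K(z,z)\to\infty$. Since the polynomials are dense, $|g(z)|^2/k(z,z)\to0$ for each $g\in\cD$. Taking $g=k(\cdot,0)$ gives $\beta(z,z)\to1$.

The mean of $\beta(z,z)$ over the torus $|z_1|=r_1$, $|z_2|=r_2$ has the form $\sum c_{pq}r_1^{2p}r_2^{2q}$, with $c_{pq}\geqslant0$ and $c_{00}=0$. Letting $r_1\to1$ gives $\sum c_{pq}r_2^{2q}=1$ for all $r_2<1$. Hence $c_{pq}=0$ for $q\geqslant1$. By symmetry all the $c_{pq}$ vanish, which is a contradiction.
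\end{proof}

\section{Carleman operators and the index theorem}\label{sec:index}

We shall transplant a function $f\in\cS$ to $\cD$, factor it there, and return to $\cH$ by a Cauchy integral that depends on a large integer $N$. In this section, constants $C$ and $c$ do not depend on $N$.

\subsection{One variable}
Let $J\neq\T$ be a nonempty finite union of disjoint nondegenerate closed arcs, and let $0<\varepsilon<1/2$. Put
\[
\Omega(J,\varepsilon)=\{z\in\D:\omega(z,A)<1-\varepsilon\text{ for every component }A\text{ of }\T\setminus J\}.
\]
This is a Jordan domain. It is bounded by $J$ and by circular arcs that meet $\T$ at the endpoints of $J$, at the angle $\pi\varepsilon$. Let $\gamma$ be the union of these circular arcs, oriented so that $\partial\Omega(J,\varepsilon)=J-\gamma$. On $\gamma$ we have $\omega(\cdot,J)\leqslant\varepsilon$. Every point $a$ with $\omega(a,J)>\varepsilon$ lies in $\Omega(J,\varepsilon)$.

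Now suppose that $J\subset U_\mu$. Choose a set $I\subset U_\mu$ of the same kind, with $J$ in its interior, and let $\Omega=\Omega(I,\varepsilon/2)$. Then $\Omega$ contains $\D\cap\overline{\Omega(J,\varepsilon)}$. Since $\overline\Omega\cap\T=I\subset U_\mu$, we have $c\leqslant P_\mu\leqslant C$ on $\Omega$. Let $\sigma:\D\to\Omega$ be conformal, with inverse $\tau$. The map $\tau$ extends to a homeomorphism of the closures, and by reflection it extends conformally across the interior of $I$. In particular,
\begin{equation}\label{depth}
1-|\tau(\xi)|\geqslant c(1-|\xi|),\qquad\xi\in\gamma.
\end{equation}

Let $W$ be holomorphic on $\D$ with $\Re W=\omega(\cdot,J)$. Up to a constant, $W$ is a linear combination of the functions $\log(1-\bar ez)$, where $e$ runs over the endpoints of $J$. Put
\[
Q(z)=e^{NW(z)}\prod_e(z-e)^3,\qquad d\alpha(\xi)=\frac{Q(\xi)\,d\xi}{2\pi i}\quad\text{on }\gamma .
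\]
The function $Q$ is continuous on $\overline\D$, with $|Q|\leqslant Ce^N$. The function $q=\mathbf 1_JQ$ belongs to $C^2(\T)$, with $|q|+|q'|\leqslant CNe^N$. As $\gamma$ meets $\T$ transversally,
\begin{equation}\label{alpha}
\int_\gamma(1-|\xi|)^{-3}\,d|\alpha|(\xi)\leqslant Ce^{\varepsilon N}.
\end{equation}
For $G$ in the Hardy space $H^1$, define
\[
BG(z)=\frac1{2\pi i}\int_J\frac{Q(\zeta)G(\tau(\zeta))}{\zeta-z}\,d\zeta,\qquad z\in\D.
\]

\begin{lemma}\label{lem:B}
\begin{enumerate}
\item[\rm(i)] The map $u\mapsto u\circ\sigma$ is bounded on $H^2$ and from $\cD(\mu)$ to $\cD(m)$.
\item[\rm(ii)] The operator $B$ has norm at most $CNe^N$ on $H^2$ and from $\cD(m)$ to $\cD(\mu)$.
\item[\rm(iii)] For $u,G\in H^2$ and $a\in\Omega(J,\varepsilon)$,
\begin{align}
B((u\circ\sigma)G)&=u\,BG+\int_\gamma G(\tau(\xi))\,\Delta_\xi u\,d\alpha(\xi),\label{comm}\\
BG(a)&=Q(a)G(\tau(a))+\int_\gamma\frac{G(\tau(\xi))}{\xi-a}\,d\alpha(\xi).\label{value}
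\end{align}
\item[\rm(iv)] $\|BG\|_{\Mult(\cD(\mu))}\leqslant CNe^N\|G\|_{\Mult(\cD(m))}$. If $G$ is a polynomial, then $\sum_n\sqrt n\,|\widehat{BG}(n)|<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Use Littlewood's subordination theorem and
\[
D_m(u\circ\sigma)=\int_\Omega|u'|^2\,dA\leqslant CD_\mu(u).
\]

(ii) The function $BG$ is the Riesz projection of $v=q\cdot(G\circ\tau)$, where $v$ is extended by zero off $J$. Let $J'$ be a compact neighbourhood of $J$ in the interior of $I$. On $J'$ the map $\tau$ is bi-Lipschitz. This gives the bound on $H^2$.

For the second bound we use Douglas's formula
\[
\sum_n|n||\hat v(n)|^2=\iint\frac{|v(\zeta)-v(\zeta')|^2}{|\zeta-\zeta'|^2}\,dm(\zeta)\,dm(\zeta').
\]
On $J'\times J'$,
\[
|v(\zeta)-v(\zeta')|\leqslant CNe^N\big(|G(\tau(\zeta))-G(\tau(\zeta'))|+|\zeta-\zeta'||G(\tau(\zeta'))|\big).
\]
Elsewhere, either the numerator vanishes or the denominator is bounded below. Douglas's formula for $G$ therefore yields $D_m(BG)\leqslant CN^2e^{2N}\|G\|^2_{\cD(m)}$. Now $P_\mu$ is bounded on a neighbourhood of $J$ in $\D$. Outside this neighbourhood $|(BG)'|\leqslant C\|v\|_{L^2}$, and $P_\mu\in L^1(dA)$. So $D_\mu(BG)$ satisfies the same bound.

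(iii) For polynomials $u$ and $G$, these are Cauchy's theorem and Cauchy's formula on $\Omega(J,\varepsilon)$. By \eqref{depth} and \eqref{alpha}, the values of both sides at a fixed point depend continuously on $u,G\in H^2$.

(iv) Solve \eqref{comm} for $u\,BG$, and use (i), (ii), \eqref{delta} and \eqref{alpha}. If $G$ is a polynomial, then $v\in C^2(\T)$, which gives the last assertion.
\end{proof}

\subsection{Two variables}
Carry out this construction for $\mu_1,J_1$ and for $\mu_2,J_2$, with the same $\varepsilon$ and $N$. Put
\[
g^\sigma(z)=g(\sigma_1(z_1),\sigma_2(z_2)),\qquad\tau(\xi)=(\tau_1(\xi_1),\tau_2(\xi_2)),\qquad B=B_1\otimes B_2 .
\]
By (F3) and Lemma \ref{lem:B}, the map $g\mapsto g^\sigma$ is bounded from $\cH$ to $\cD$, and $B$ is bounded from $\cD$ to $\cH$. Write $G^1_\xi=G(\tau_1(\xi),\cdot)$ and $G^2_\xi=G(\cdot,\tau_2(\xi))$, and define
\begin{align*}
\cE(g,G)={}&\int_{\gamma_1}\Delta^1_\xi\big[g\cdot(B_2G^1_\xi)(z_2)\big]\,d\alpha_1(\xi)+\int_{\gamma_2}\Delta^2_\xi\big[g\cdot(B_1G^2_\xi)(z_1)\big]\,d\alpha_2(\xi)\\
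&+\int_{\gamma_1}\int_{\gamma_2}G(\tau(\xi))\,\Delta^1_{\xi_1}\Delta^2_{\xi_2}g\,d\alpha_2(\xi_2)\,d\alpha_1(\xi_1).
\end{align*}
The operator $B$ can have norm of exponential order $e^{2N}$. The point of the next lemma is that each term of $\cE$ involves at most one of the operators $B_j$.

\begin{lemma}\label{lem:two}
Let $g\in\cH$, $G\in\cD$ and $\Phi\in\Mult(\cD)$, and put $\delta_N=Ne^{(1+\varepsilon)N}$.
\begin{enumerate}
\item[\rm(i)] $B(g^\sigma G)=g\,BG+\cE(g,G)$ on $\D^2$.
\item[\rm(ii)] $\|\cE(g,\Phi)\|\leqslant C\delta_N\|g\|\|\Phi\|_M$.
\item[\rm(iii)] If $f\in\cH$ satisfies \eqref{damped}, then $\|\cE(f,G)\|\leqslant C_f\delta_N\|G\|$.
\item[\rm(iv)] $B\Phi\in\cA$. If $\omega(\lambda_j,J_j)>\varepsilon$ for $j=1,2$, then, as $N\to\infty$,
\[
B\Phi(\lambda)=Q_1(\lambda_1)Q_2(\lambda_2)\Phi(\tau(\lambda))+O(\delta_N).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
(i) On $H^1(\D^2)$ we understand $B$ as the double integral over $J_1\times J_2$. If $g$ and $G$ are monomials, the identity is the product of two copies of \eqref{comm}. At a fixed point of $\D^2$, both sides are continuous bilinear forms on $H^2(\D^2)$, by \eqref{depth} and \eqref{alpha}. The general case follows.

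(ii) By (F4), \eqref{depth} and Lemma \ref{lem:B}(iv),
\[
\|g\cdot B_2\Phi^1_\xi\|\leqslant CNe^N(1-|\xi|)^{-1/2}\|\Phi\|_M\|g\|,\qquad\xi\in\gamma_1 .
\]
So \eqref{delta} and \eqref{alpha} give the required bound for the first term of $\cE$. The second term is symmetric. For the third, use
\[
|G(\tau(\xi))|\leqslant C\|G\|(1-|\xi_1|)^{-1/2}(1-|\xi_2|)^{-1/2},
\]
valid for all $G\in\cD$. It shows that this term has norm at most $Ce^{2\varepsilon N}\|g\|\|G\|$.

(iii) By \eqref{damped}, Lemma \ref{lem:B}(ii), (F4) and \eqref{depth},
\[
\|f\cdot B_2G^1_\xi\|\leqslant C_f\|B_2G^1_\xi\|_{\cD(\mu_2)}\leqslant C_fNe^N(1-|\xi|)^{-1/2}\|G\|.
\]
Now argue as in (ii).

(iv) By (i) and (ii), $g\,B\Phi=B(g^\sigma\Phi)-\cE(g,\Phi)$ has norm at most $C_N\|g\|\|\Phi\|_M$. Thus, for fixed $N$, the operator $B$ is bounded from $\Mult(\cD)$ to $\Mult(\cH)$. Let $\Phi_n$ be the Fej\'er means of $\Phi$. The sequence $B\Phi_n$ is bounded in $\Mult(\cH)$ and converges locally uniformly to $B\Phi$. By Lemma \ref{lem:B}(iv) and (F2), each $B\Phi_n$ is a limit of polynomials in multiplier norm. Hence $B\Phi\in\cA$.

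Finally, apply \eqref{value} in both variables. Each of the three resulting error terms contains an integral against some $\alpha_j$, and at most one factor $Q_j(\lambda_j)$. Since $\Phi$ is bounded, these terms are $O(e^{(1+\varepsilon)N})$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:index}]
Let $\lambda\in\mathcal R$, and let $\cS$ be a submodule with $\lambda\notin Z(\cS)$. Choose finite unions of closed arcs $J_j\subset U_{\mu_j}$, different from $\T$, such that
\[
\kappa:=\omega(\lambda_1,J_1)+\omega(\lambda_2,J_2)>1.
\]
Fix $0<\varepsilon<\min(1/2,\kappa-1)$. Then $\omega(\lambda_j,J_j)\geqslant\kappa-1>\varepsilon$.

By Lemma \ref{lem:onevar} there is $f\in\cS$ that satisfies \eqref{damped} and $f(\lambda)\neq0$. Since $f^\sigma\in\cD$, Corollary \ref{cor:dirichlet}(i) gives a zero-free $\psi\in\Mult(\cD)$ such that $\Phi=\psi f^\sigma\in\Mult(\cD)$. The functions $\psi$ and $\Phi$ do not depend on $N$, and $\Phi(\tau(\lambda))\neq0$.

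For a polynomial $v$, Lemma \ref{lem:two}(i) gives
\[
B(\Phi v)=f\,B(\psi v)+\cE(f,\psi v).
\]
The first term on the right belongs to $\cS$, because $B(\psi v)\in\cA$. By Lemma \ref{lem:two}(iii),
\[
\dist(B(\Phi v),\cS)\leqslant C\delta_N\|v\|.
\]
By density this holds for all $v\in\cD$. Take $v=g^\sigma$ with $g\in\cH$, and put $\varphi=B\Phi\in\cA$. Since $\varphi g=B(\Phi g^\sigma)-\cE(g,\Phi)$, Lemma \ref{lem:two}(ii) yields
\[
\dist(\varphi g,\cS)\leqslant CNe^{(1+\varepsilon)N}\|g\|,\qquad g\in\cH.
\]
On the other hand, $|\varphi(\lambda)|\geqslant ce^{\kappa N}-CNe^{(1+\varepsilon)N}$ by Lemma \ref{lem:two}(iv). As $\kappa>1+\varepsilon$, Lemma \ref{lem:criterion} applies when $N$ is large. So the index theorem holds at $\lambda$.

If $\cS\neq\{0\}$, then $\mathcal R\setminus Z(\cS)$ is dense in the open set $\mathcal R$. The last assertion follows because the Fredholm index is locally constant.
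\end{proof}

\section{Failure of the index theorem}\label{sec:fail}

We begin with polynomials of small norm that are large on part of the diagonal.

\begin{lemma}\label{lem:test}
Let $Y,Y'\subseteq\T$ be disjoint compact sets with $\mu_1(Y)=0$. There are polynomials $G$ of arbitrarily small norm in $\cD(\mu_1,\mu_2)$ such that $|G(\zeta,\zeta)|>3/4$ on $Y$ and $|G(\zeta,\zeta)|<1/4$ on $Y'$.
\end{lemma}

\begin{proof}
Let $0<\varepsilon<1$. By Urysohn's lemma and the Fej\'er--Riesz theorem, there is a polynomial $\phi$ with $|\phi|\leqslant1$ on $\T$, $|\phi|>3/4$ on $Y$, $|\phi|<1/4$ on $Y'$, and $\int|\phi|^2d\mu_1<\varepsilon$. With all sums taken over $\varepsilon n\leqslant\ell\leqslant n$, put
\[
H=\sum\frac1\ell,\qquad c_\ell=\frac1{\ell H},\qquad G=\phi(z_1)\sum c_\ell z_1^{n-\ell}z_2^\ell .
\]
Then $G(\zeta,\zeta)=\zeta^n\phi(\zeta)$. Distinct powers of $z_2$ are orthogonal in $H^2$, so (F1) gives
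\[
\|G\|^2_{\cD(\mu_1)\otimes H^2}\leqslant\sum c_\ell^2\big(\|\phi\|^2_{\cD(\mu_1)}+\varepsilon n\big).
\]
In the remaining term of $\|G\|^2$ we may drop the factor $\phi$, since $|\phi|\leqslant1$. That term is then at most $\mu_2(\T)\sum\ell c_\ell^2$. Now $\sum\ell c_\ell^2=1/H$ and $\sum c_\ell^2\leqslant1/(\varepsilon nH)$, while $H\to\log(1/\varepsilon)$ as $n\to\infty$. Therefore
\[
\limsup_{n\to\infty}\|G\|^2\leqslant\frac{1+\mu_2(\T)}{\log(1/\varepsilon)}.\qedhere
\]
\end{proof}

\begin{lemma}\label{lem:disc}
Under the hypotheses of Theorem \ref{thm:fail}, there is a holomorphic map $b:\D\to\D^2$ with $b(0)=\lambda$ and the following property. For all $T,\eta>0$ there is $P\in\cH$, with $\|P\|\leqslant1$, such that
\[
m\{\zeta\in\T:|P(b(r\zeta))|<T\}<\eta\qquad\text{for all $r$ close to $1$.}
\]
\end{lemma}

\begin{proof}
We may assume that $E_j$ is closed and has no isolated points. Choose arcs $A_1,A_2$, possibly empty or equal to $\T$, with $m(A_j)=\omega(\lambda_j,E_j)$ and $m(A_1\cap A_2)=0$. There are finite Blaschke products $\beta_j$ with $\beta_j(\lambda_j)=0$ and $\beta_j(E_j)\subseteq\overline{A_j}$. If $E_j$ is empty or equal to $\T$, take a M\"obius map. Otherwise, let $W_j$ be holomorphic with real part $\omega(\cdot,E_j)$. Compose it with the conformal map of the strip $0<\Re w<1$ onto $\D$ that sends $W_j(\lambda_j)$ to $0$ and the line $\Re w=1$ to $A_j$. The composition is continuous on $\overline\D$ and unimodular on $\T$, as required.

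Let $X$ be the normalization of an irreducible component through $\lambda$ of the curve
\[
\{z\in\D^2:\beta_1(z_1)=\beta_2(z_2)\}.
\]
The common value of $\beta_1$ and $\beta_2$ is a proper holomorphic map $X\to\D$ with finite fibres. So the universal cover of $X$ is a disc, $\pi:\D\to X$. Let $b=(b_1,b_2)$ be $\pi$ followed by the normalization map, arranged so that $b(0)=\lambda$.

The function $\vartheta=\beta_1\circ b_1=\beta_2\circ b_2$ is inner. Indeed, if $\vartheta(r\zeta)$ tended to a point of $\D$, then $\pi(r\zeta)$ would converge in $X$. Since $\pi$ is a covering, $r\zeta$ would then converge in $\D$, which is impossible. As $\vartheta(0)=0$, the boundary function of $\vartheta$ preserves $m$.

Let $\tilde\mu_j$ be the image of $\mu_j$ under $\beta_j$. For a polynomial $u$ and $\zeta\in\T$,
\[
\Delta_\zeta(u\circ\beta_j)=\big((\Delta_{\beta_j(\zeta)}u)\circ\beta_j\big)\,\Delta_\zeta\beta_j,\qquad|\Delta_\zeta\beta_j|\leqslant\|\beta_j'\|_\infty .
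\]
By (F1), Littlewood's theorem and (F3), the map $G\mapsto G(\beta_1(z_1),\beta_2(z_2))$ is therefore bounded from $\cD(\tilde\mu_1,\tilde\mu_2)$ to $\cH$.

The measure $\tilde\mu_j$ is carried by the union of $A_j$ and a null set. Hence there are disjoint compact sets $Y_1,Y_2$ with $\tilde\mu_j(Y_j)=0$ and $m(Y_1\cup Y_2)>1-\eta/2$. Apply Lemma \ref{lem:test} in each of the two variables and add the results. We obtain polynomials $G$ of arbitrarily small norm in $\cD(\tilde\mu_1,\tilde\mu_2)$ with $|G(\zeta,\zeta)|>1/2$ on $Y_1\cup Y_2$. Take $P=2T\,G(\beta_1,\beta_2)$. Then $P\circ b=2T\,G(\vartheta,\vartheta)$, and its radial limits exceed $T$ in modulus on a set of measure greater than $1-\eta/2$.
\end{proof}

Fix such a map $b$. Let $\mathcal M$ be the space of complex measures with compact support in $\D$, with the total variation norm $\|\cdot\|_1$. Call two such measures \emph{equivalent} if they give the same integral to every holomorphic function on $\D$. Let $\|y\|_*$ be the infimum of $\|y'\|_1$ over the measures $y'\in\mathcal M$ equivalent to $y$. For $y\in\mathcal M$ and $g\in\cH$, put
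\[
g\cdot y=(g\circ b)\,y\in\mathcal M,\qquad L_y(g)=\int g\circ b\,dy .
\]

\begin{lemma}\label{lem:approx}
For every positive $\nu\in\mathcal M$ there are polynomials $x_n$ and measures $y_n\in\mathcal M$ such that
\[
\|x_n\|^2\leqslant\|\nu\|_1,\qquad\|L_{y_n}\|^2_{\cH^*}\leqslant\|\nu\|_1,
\]
$x_n\to0$ weakly in $\cH$, $\|y_n\|_1\to0$ and $\|x_n\cdot y_n-\nu\|_*\to0$.
\end{lemma}

\begin{proof}
We may assume that $\|\nu\|_1=1$. Fix $0<\eta<1/6$, and choose $T$ so large that
\begin{equation}\label{T}
\log\frac{\eta^2T^2}{1+1/\eta}\geqslant\frac{\log4}\eta .
\end{equation}
For $r$ near $1$, sweep $\nu$ onto the circle $r\T$ by the Poisson kernel. This gives an equivalent probability measure $\nu_r$, whose density is bounded independently of $r$. By Lemma \ref{lem:disc} we can fix $r$ and $P$, with $\|P\|\leqslant1$, such that $\nu_r\{|P\circ b|<T\}<\eta$.

The functional
\[
g\mapsto\int\log(1+\eta^2|g\circ b|^2)\,d\nu_r
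\]
is weakly continuous on the closed unit ball of $\cH$. Let it attain its maximum at $x$, and put
\[
t=\eta\,x\circ b,\qquad y=\frac{\eta\,\bar t}{1+|t|^2}\,\nu_r,\qquad\theta=L_y(x)=\int\frac{|t|^2}{1+|t|^2}\,d\nu_r .
\]
Then $\|y\|_1\leqslant\eta/2$ and $\|x\cdot y-\nu_r\|_1=1-\theta$. The derivative of the functional at $x$ is $2\Re L_y$. So $\Re L_y(g-x)\leqslant0$ whenever $\|g\|\leqslant1$, and therefore $\|L_y\|=\theta\leqslant1$.

To estimate $\theta$, compare $x$ with $(x+e^{is}P)/2$ and average over $s$. Write $p=\eta\,P\circ b$. The mean of $\log|t+e^{is}p|$ is $\log\max(|t|,|p|)$, and $\log(1+|w|^2/4)$ is a convex function of $\log|w|$. Jensen's inequality and the maximality of $x$ give
\[
\int\log\frac{1+\max(|t|,|p|)^2}{1+|t|^2}\,d\nu_r\leqslant\log4 .
\]
The integrand is nonnegative. By \eqref{T}, the set on which $|t|^2\leqslant1/\eta$ and $|P\circ b|\geqslant T$ has $\nu_r$-measure at most $\eta$. Hence $\nu_r\{|t|^2\leqslant1/\eta\}\leqslant2\eta$, and so $1-\theta\leqslant3\eta$.

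In particular $\theta\geqslant1/2$. Since $\|L_y\|=L_y(x)=\theta$ and $\|x\|\leqslant1$, we have $L_y=\theta\langle\cdot,x\rangle$. Thus $|\langle g,x\rangle|\leqslant\eta\sup_{\D^2}|g|$ for every polynomial $g$, and $x\to0$ weakly as $\eta\to0$. It remains to replace $x$ by a sufficiently close polynomial in the unit ball and to let $\eta=\eta_n\to0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:fail}]
We construct $f_k\in\cH$ and $L_\ell\in\cH^*$, for $k,\ell\geqslant1$, with $f_1(\lambda)\neq0$ and
\begin{equation}\label{system}
L_\ell(pf_k)=4^{-k}\delta_{k\ell}\,p(\lambda)\qquad\text{for all polynomials }p.
\end{equation}
At each stage we have polynomials $f_k$ and measures $y_\ell\in\mathcal M$, only finitely many of them nonzero. The errors are
\[
e_{k\ell}=4^{-k}\delta_{k\ell}\,\delta_0-f_k\cdot y_\ell,
\]
where $\delta_0$ is the unit mass at $0\in\D$.

\emph{Correcting one error.} Suppose that $\|e_{k\ell}\|_*<\rho$, and let $\eta>0$. We claim that we can change $f_k$ and $y_\ell$ so that:
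\begin{itemize}
\item $f_k$ and $L_{y_\ell}$ move by at most $4\sqrt\rho$ in norm, and $f_k(\lambda)$ moves by less than $\eta$;
\item the new error $e_{k\ell}$ has seminorm less than $\eta$;
\item every other error moves by less than $\eta$ in seminorm.
\end{itemize}
Indeed, $e_{k\ell}$ is equivalent to $\sum_{s=0}^3i^s\nu_s$, where the $\nu_s$ are positive and $\|\nu_s\|_1<\rho$. For each $s$ in turn, apply Lemma \ref{lem:approx} to $\nu_s$, add $x_n$ to $f_k$, and add $i^sy_n$ to $y_\ell$. This subtracts $i^sx_n\cdot y_n$ from $e_{k\ell}$. All other changes in the errors are unimodular multiples of measures $x_n\cdot y$ or $f\cdot y_n$, where $y$ and $f$ range over the finitely many measures and polynomials already present. The former tend to $0$ in total variation because $x_n\to0$ locally uniformly. The latter do so because $f$ is bounded and $\|y_n\|_1\to0$. Taking $n$ large at each of the four steps proves the claim.

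\emph{The iteration.} Start with $f_1=1$ and all other entries zero. Suppose that after stage $n\geqslant0$ only entries with index at most $n$ have been changed, that $|f_1(\lambda)-1|<1/2$, and that $\|e_{k\ell}\|_*<4^{-n-1}$ for $k,\ell\leqslant n$. Then $\|e_{k\ell}\|_*\leqslant4^{-n-1}$ for all $k,\ell\leqslant n+1$. Correct these $(n+1)^2$ errors one after another, with $\rho=4^{-n}$ and with $\eta$ sufficiently small. This completes stage $n+1$, during which each $f_k$ and each $L_{y_\ell}$ moves by at most $4(n+1)2^{-n}$.

Thus $f_k$ converges in $\cH$, and $L_{y_\ell}$ converges in $\cH^*$ to some $L_\ell$. In the limit $|f_1(\lambda)|\geqslant1/2$. Since $b(0)=\lambda$ and $|\int p\circ b\,de|\leqslant\|e\|_*\sup_{\D^2}|p|$, the limits satisfy \eqref{system}.

Let $\cS$ be the submodule generated by $f_1,\dots,f_n$, or by all the $f_k$ if $n=\infty$. Then $\lambda\notin Z(\cS)$. By \eqref{system}, the corresponding functionals $L_\ell$ annihilate $\fm_\lambda\cS$ and are linearly independent on $\cS$. So $\dim\cS\ominus\fm_\lambda\cS\geqslant n$. For finite $n$ the reverse inequality holds because $\cS$ has $n$ generators.
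\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:exact}]
Combine Theorems \ref{thm:index} and \ref{thm:fail}, taking for $E_j$ a finite union of arcs that differs from $U_{\mu_j}$ by a null set. Statement (i) follows since $\omega(0,\cdot)=m$. For (ii), note that $\inf_{a\in\D}\omega(a,U)=0$ unless $U$ has full measure.
\end{proof}

We now show that Theorem \ref{thm:index} covers submodules to which the earlier index theorems do not apply. For instance, let $\mu_2=m$ and let $\mu_1$ be arc length on a proper subarc. Then $\mathcal R=\D^2$, and yet Rudin's phenomenon occurs.

\begin{proposition}\label{prop:rudin}
If $m$ is not absolutely continuous with respect to $\mu_1$, then $\cD(\mu_1,\mu_2)$ has a nonzero submodule that contains no nonzero bounded function.
\end{proposition}

\begin{proof}
Choose a compact set $Y$ with $m(Y)>0=\mu_1(Y)$. Fix $\eta\in\T$ and write $f_\eta(\zeta)=f(\zeta,\eta\zeta)$. By Lemma \ref{lem:test}, applied with a rotate of $\mu_2$, the integrals $\int\log^+|p_\eta|\,dm$ are unbounded as $p$ ranges over the polynomials in the unit ball of $\cH$.

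On the dense open set $\{f\in\cH:f(0)\neq0\}$, put $\Lambda(f)=\sum\log(1/|a|)$, where the sum is over the zeros of $f_\eta$ in $\D$. By Hurwitz's theorem, $\Lambda$ is lower semicontinuous. Suppose that it is bounded on a closed ball of radius $\rho$ centred at a polynomial $q$. Jensen's formula gives $\int\log|q_\eta+\rho e^{is}p_\eta|\,dm\leqslant C$ for all $p$ as above. Averaging over $s$, we get
\[
\int\log\max(|q_\eta|,\rho|p_\eta|)\,dm\leqslant C.
\]
This is impossible, since $\log|q_\eta|$ is integrable. By Baire's theorem, $\Lambda=\infty$ on a residual set.

So there is $f$ with $f(0)\neq0$ such that the zeros of $f_\eta$ violate the Blaschke condition for infinitely many $\eta$. If $g\in[f]$ is bounded, then $g_\eta=0$ for all these $\eta$. Each homogeneous part of $g$ then vanishes on infinitely many lines through the origin, and so $g=0$.
\end{proof}

\begin{remark}
Suppose that $U_{\mu_j}$ carries the absolutely continuous part of $\mu_j$ and has a boundary of measure zero, for $j=1,2$. Its closure can then be covered by finitely many arcs of almost the same harmonic measure. So Theorems \ref{thm:index} and \ref{thm:fail} still decide every $\lambda$ with $\omega(\lambda_1,U_{\mu_1})+\omega(\lambda_2,U_{\mu_2})\neq1$. For rougher measures there is a gap between the two theorems. We do not know whether Corollary \ref{cor:exact} holds for all pairs of measures when $U_{\mu_j}$ is replaced by the set on which the density of $\mu_j$ is positive.
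\end{remark}

\end{document}
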